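# The QNEC with a remainder and the sharp Bekenstein bound for all states of a chiral CFT

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $S(I)$ be the relative entropy between a normal state and the vacuum on an interval $I$ in a local Möbius covariant net, and put $S(t)=S(t,\infty)$. We prove
$$S(a,b)\le S(a)+S(b)-\frac{2}{b-a}\int_a^b S(t)\,dt .$$
The quantum null energy condition (QNEC) says only that the right side is nonnegative. We deduce the Bekenstein bound $S(-r,r)\le \pi rE$ for every state of mean energy $E$, with no localization hypothesis and with the optimal constant. We also obtain optimal strong data processing inequalities and strong superadditivity. In diffeomorphism covariant nets, Panebianco's formula for $S(a,b)$ becomes a case of equality in an inequality valid for all smooth vectors.

## 1. Introduction

### 1.1 Setting

Let $\mathcal A$ be a local Möbius covariant net of von Neumann algebras on $S^1=\mathbb R\cup\{\infty\}$. It acts on its vacuum Hilbert space $\mathcal H\ne\mathbb C$, with a positive energy representation $U$ of the Möbius group and a unique vacuum $\Omega$. The vacuum state is $\omega$. Except in Theorem 4, nothing else is assumed.

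For a real polynomial $q$ of degree at most two, let $e^{isT(q)}$ represent the flow of $q\,\partial_x$. The energy is $P=T(1)\ge0$, and the conformal Hamiltonian is $L_0=T(\frac{1+x^2}2)$. Put
$$q_{(a,b)}=\frac{(x-a)(b-x)}{b-a},\qquad q_{(a,\infty)}=x-a,\qquad q_{(-\infty,b)}=b-x,\qquad \beta_I=q_I\,1_I .$$

For a normal state $\varphi$, let $S_\varphi(I)$ be Araki's relative entropy $S(\varphi\|\omega)$ on $\mathcal A(I)$. We write
$$S_\varphi(t)=S_\varphi(t,\infty),\qquad \bar S_\varphi(t)=S_\varphi(-\infty,t),\qquad E(\varphi)=\varphi(P)\in[0,\infty].$$
A unit vector stands for its vector state, and we omit the subscript when the state is clear.

### 1.2 Previous results

Extending work of Hollands [Ho], Panebianco [Pa] computed these entropies in the Virasoro net of central charge $c$ for the vectors $V(\gamma)\Omega$, where $V(\gamma)$ implements a diffeomorphism $\gamma$. For compactly supported $\gamma$ and $\eta=\gamma^{-1}$, his formulas are
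$$S(t)=\frac c{24}\int_t^\infty(x-t)\Big(\frac{\eta''}{\eta'}\Big)^2dx, \tag{1}$$
$$S(a,b)=-\frac c{12}\int\beta_{(a,b)}\operatorname{Sch}\eta\,dx+\frac c{12}\log\frac{(b-a)^2\eta'(a)\eta'(b)}{(\eta(b)-\eta(a))^2}, \tag{2}$$
where $\operatorname{Sch}$ is the Schwarzian derivative. For these states he deduced the QNEC $S''\ge0$ and the Bekenstein bound $S(-r,r)\le\pi rE$. Longo [L1] had obtained analogous results for localized charges.

The strongest later results that I know are the following.

* **QNEC.** Convexity of $S(t)$ was proved for half-sided modular inclusions by Ceyhan and Faulkner [CF] under a finite energy hypothesis; see also [HL1]. Faulkner [Fa] recently proved it for all normal states.
* **Bekenstein bound.** Longo [L2] proved $S\le2\pi RE$ in general quantum field theory for vector states *localized* in a region of width $2R$, that is, equal to the vacuum on its causal complement. Hollands and Longo [HL2] treat approximately localized states, with an error term. Free wave packets are treated in [HLM].
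* Braunstein and Wang [BW] bound the modular energy of an interval, and hence its vacuum-subtracted entanglement entropy, by $\pi rE+c/6$. The relative entropy is the difference of these two quantities, so bounding it requires a *lower* bound on the entanglement entropy.

### 1.3 New results

**Theorem 1 (QNEC with a remainder).** *Let $\varphi$ be a normal state on $\mathcal A(a,\infty)$ with $S(a)<\infty$. Then for every finite $b>a$,*
$$S(a,b)\le S(a)+S(b)-\frac2{b-a}\int_a^bS(t)\,dt. \tag{3}$$

For a continuous function, nonnegativity of the right side on all subintervals is equivalent to convexity. So (3) strengthens the QNEC, for all states, by replacing $0$ with $S(a,b)$.

**Theorem 2.** *Let $I_1,\dots,I_n$ be bounded intervals or half-lines, and let $p_1,\dots,p_n>0$.*

*(a) The inequality $\sum_j p_jS_\varphi(I_j)\le2\pi E(\varphi)$ holds for all normal states on $B(\mathcal H)$ if and only if $\sum_jp_j\beta_{I_j}\le1$.*

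*(b) Let $I_0$ be a bounded interval or half-line containing every $I_j$. The inequality $\sum_jp_jS_\varphi(I_j)\le S_\varphi(I_0)$ holds for all normal states if and only if $\sum_jp_j\beta_{I_j}\le\beta_{I_0}$.*

Since $\beta_{(-r,r)}=\frac r2(1-x^2/r^2)_+$, every normal state, pure or mixed, satisfies
$$\boxed{\,S(-r,r)\le\pi rE\,}\qquad\text{and}\qquad S(-r,r)\le\frac rR\,S(-R,R)\quad(r<R). \tag{4}$$
Both constants are optimal in every net.

Adding the first inequality for $I=(-1,1)$ to its image under $x\mapsto-1/x$ gives a logarithmic Sobolev inequality for complementary half circles:
$$S_\varphi(I)+S_\varphi(I')\le2\pi\varphi(L_0). \tag{5}$$
In particular, by Möbius covariance, smooth vectors have finite relative entropy on every interval.

**Theorem 3 (strong superadditivity).** *For every normal state and $x_1<x_2<x_3<x_4$,*
$$S(x_1,x_3)+S(x_2,x_4)\le S(x_1,x_4)+S(x_2,x_3).$$

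Now let $\mathcal A$ be diffeomorphism covariant with central charge $c$. A unit vector $\xi\in\bigcap_kD(L_0^k)$ has a smooth energy density $\tau_\xi(x)=O(x^{-4})$, defined by $\langle\xi,T(f)\xi\rangle=\int f\tau_\xi\,dx$, where $T$ is the stress tensor. Its vacuum-subtracted entanglement entropy is
$$\delta_\xi(I)=2\pi\int\beta_I\tau_\xi\,dx-S_\xi(I),\qquad \delta_\xi(t)=\delta_\xi(t,\infty).$$

**Theorem 4.** *For any such $\xi$, let $\eta$ be a primitive of $e^{-12\delta_\xi(t)/c}$. Then on every bounded interval,*
$$S_\xi(a,b)\le2\pi\int\beta_{(a,b)}\tau_\xi\,dx+\frac c{12}\log\frac{(b-a)^2\eta'(a)\eta'(b)}{(\eta(b)-\eta(a))^2}. \tag{6}$$
*For $\xi=V(\gamma)\Omega$ with $\gamma$ compactly supported, one may take $\eta=\gamma^{-1}$, and (6) is the equality (2).*

**Method.** The main new step is Proposition 10. It erases a state on $(b,\infty)$ without changing it on $(-\infty,b)$. To do so we follow the cocycle flow of [CF] and then *average over the flow time*. Applying the QNEC to the erased state in a second Möbius frame gives a differential inequality whose integral is (3).

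The sum rule and the energy estimate in Sections 3 and 4 are due in substance to [CF]. I prove the forms needed here. This also reproves the QNEC of [CF, Fa] in our setting, which is not claimed as new. Formulas (1) and (2) are used only for Theorem 4.

## 2. Preliminaries

Inner products are antilinear in the first variable. We use the following standard facts [BGL, GL].

* Each $\mathcal A(I)$ is a factor for which $\Omega$ is cyclic and separating, and $\mathcal A(I)'=\mathcal A(I')$.
* Its modular group is $\Delta_I^{is}=e^{-2\pi isT(q_I)}$. Thus $\Delta_t^{is}:=\Delta^{is}_{(t,\infty)}$ implements $x\mapsto t+e^{-2\pi s}(x-t)$.
* Orientation reversing Möbius maps are implemented by antiunitaries fixing $\Omega$. The one implementing $x\mapsto-x$ commutes with $P$.
* $\ker P=\mathbb C\Omega$, and $\Delta_I^{is}$ tends weakly to the projection onto $\Omega$ as $|s|\to\infty$.

### 2.1 The cocycle flow

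Let $M$ be a von Neumann algebra with a faithful normal state $\omega$, and put $S_M(\varphi)=S(\varphi\|\omega)$. We use Haagerup's standard form $L^2(M)$; see [Hi, Appendix A]. Here $M$ acts on the left and $M'$ on the right. If $\sigma$ is the density of $\omega$, then $\Omega=\sigma^{1/2}$, $J\xi=\xi^*$ and $\Delta^{is}\xi=\sigma^{is}\xi\sigma^{-is}$.

Let $\xi$ be a unit vector inducing $\varphi$ on $M$. Put $\rho=\xi\xi^*$ and $\bar\rho=\xi^*\xi$. Write the polar decomposition as $\xi=v\bar\rho^{1/2}$, and put $e=v^*v$. Imaginary powers are taken on supports.

The relative modular operator $D$ is positive and injective on $L^2(M)e$. It satisfies
$$D^{is}\chi=\sigma^{is}\chi\bar\rho^{-is},\qquad D^{1/2}(y\bar\rho^{1/2})=\sigma^{1/2}ye\quad(y\in M), \tag{7}$$
and $M\bar\rho^{1/2}$ is a core for $D^{1/2}$. Let $\nu$ be the spectral measure of $D$ in $\xi$. Then $\int\lambda\,d\nu\le1$ and $S_M(\varphi)=-\int\log\lambda\,d\nu$.

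The *cocycle flow* of $\xi$ is the family of unit vectors
$$\xi_s=D^{is}\xi=\sigma^{is}\rho^{-is}\xi=(D\omega:D\varphi)_s\,\xi .$$
We have $\xi_s^*\xi_s=\bar\rho$ and $\xi_s\xi_s^*=\sigma^{is}\rho\sigma^{-is}$. Hence
$$\xi_s\text{ induces the same state as }\xi\text{ on }M',\text{ and the same state as }\Delta^{is}\xi\text{ on }M. \tag{8}$$

### 2.2 Convergence of relative entropies

For $t>0$ put $f_M(t,\varphi)=\langle\xi,(D+t)^{-1}\xi\rangle-(1+t)^{-1}$. Jensen's inequality gives $f_M\ge0$, and the integral representation of the logarithm gives
$$S_M(\varphi)=\int_0^\infty f_M(t,\varphi)\,dt .$$

For a positive operator $A$ one has $\langle\xi,A(1+A)^{-1}\xi\rangle=\inf_\chi(\|\xi-\chi\|^2+\|A^{1/2}\chi\|^2)$, where $\chi$ ranges over any core of $A^{1/2}$. Taking $A=D/t$ and $A=tD^{-1}$ and using (7), we get
$$1-t\langle\xi,(D+t)^{-1}\xi\rangle=\inf_{x\in M}\big\{\varphi((1-x)^*(1-x))+t^{-1}\omega(xx^*)\big\}, \tag{9}$$
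$$t\langle\xi,(D+t)^{-1}\xi\rangle=\inf_{y\in M}\big\{\|\xi-\sigma^{1/2}y\|^2+t\|y\xi^*\|^2\big\}. \tag{10}$$
No support projections are needed, because replacing $x$ by $xvv^*$, or $y$ by $ye$, does not increase the expressions in braces. Formula (9) underlies Kosaki's variational expression [Ko].

By (9), $f_M(t,\cdot)$ is convex, norm lower semicontinuous, and invariant under automorphisms preserving $\omega$. Also $f_N\le f_M$ for $N\subset M$. By (10) and the continuity of $\varphi\mapsto\rho^{1/2}$, the function $f_M(t,\cdot)$ is upper semicontinuous as well. So it is *norm continuous*.

If $\varphi\le C\omega$, we can take $\xi=\sigma^{1/2}y$ with $\|y\|^2\le C$. Then (10) and $(D+t)^{-1}\le t^{-1}$ give
$$f_M(t,\varphi)\le\min(C,t^{-2}). \tag{11}$$
Hence $S_M$ is finite and norm continuous on the set of states $\varphi\le C\omega$.

**Lemma 5.** *Let $N\subset M$ be a von Neumann subalgebra.*

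*(a) If $\varphi_n\to\varphi$ in norm and $S_M(\varphi_n)\to S_M(\varphi)<\infty$, then $S_N(\varphi_n)\to S_N(\varphi)$.*

*(b) $S_M-S_N$ is convex on the set where $S_M$ is finite.*

*(c) Let $M=\mathcal A(I)$ and $S_M(\varphi)<\infty$. Put $\psi_n=\frac1n\sum_{j=1}^n\varphi\circ\operatorname{Ad}\Delta_I^{ij}$. Then $S_M(\psi_n)\to0$.*

*Proof.* (a) Apply Fatou's lemma to $f_N$ and to $f_M-f_N$. (For type I algebras this statement is due to Shirokov.)

(b) For a convex combination $\psi=\sum p_j\varphi_j$, Donald's identity [OP, Ch. 5] reads
$$\sum p_jS_M(\varphi_j)-S_M(\psi)=\sum p_jS(\varphi_j\|\psi).$$
The right side does not increase on restriction to $N$.

(c) The only vectors fixed by $\Delta_I^{i}$ are multiples of $\Omega$. So for a functional $\ell=\langle\chi,\,\cdot\;\Omega\rangle$, the mean ergodic theorem shows that the corresponding averages converge in norm to $\ell(1)\omega$. Such functionals are dense in $M_*$, since $\Omega$ is separating.

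Thus $\psi_n\to\omega$ in norm, and $f_M(t,\psi_n)\to0$ for each $t$. Convexity and invariance give $f_M(t,\psi_n)\le f_M(t,\varphi)$. Now use dominated convergence. ∎

## 3. The sum rule and regular vectors

Fix a unit vector $\xi$. Say that a family of unit vectors $\chi(s)$ has *slope* $m\in\mathbb R$ if
$$\langle\xi,\chi(s)\rangle=1+ims+o(s)\qquad(s\to0).$$
This implies $\|\chi(s)-\xi\|=o(|s|^{1/2})$.

Slopes add, in the following sense. Let $W(s)$ be unitaries. If two of the families $W(s)\xi$, $\chi(s)$, $W(s)\chi(s)$ have slopes, then so does the third, and the last slope is the sum of the first two. Indeed, by the triangle inequality all three families are $o(|s|^{1/2})$-close to $\xi$, and
$$\langle\xi,W\chi\rangle=\langle\xi,W\xi\rangle+\langle\xi,\chi\rangle-1+\langle W^*\xi-\xi,\chi-\xi\rangle .$$
This device also appears in [Xu, Lemma 3.1].

**Lemma 6.** *The family $\xi_s$ has a slope if and only if $S_M(\xi)<\infty$, and the slope is then $-S_M(\xi)$. The same holds for $\Delta^{-is}\xi_s$ and $S_{M'}(\xi)$.*

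*Proof.* Put $u=\log\lambda$. Then $\langle\xi,\xi_s\rangle=\int e^{isu}d\nu$ and $\int u_+\,d\nu\le1$. If $S_M(\xi)<\infty$, differentiate under the integral.

Conversely, suppose the slope exists. Then
$$\frac2{\varepsilon^2}\int_0^\varepsilon\operatorname{Im}\langle\xi,\xi_s\rangle\,ds=\int\frac{2(1-\cos\varepsilon u)}{\varepsilon^2u}\,d\nu$$
stays bounded as $\varepsilon\to0$. The contribution of $u>0$ is at most $1$, so Fatou's lemma gives $\int u_-\,d\nu<\infty$.

For the last statement, note that $\langle\xi,\Delta^{-is}\xi_s\rangle=\operatorname{tr}(\bar\rho^{\,1-is}\sigma^{is})=\langle\xi^*,(\xi^*)_s\rangle$ and $S_M(\xi^*)=S_{M'}(\xi)$. ∎

We return to the net. If $\xi\in D(T(q_I))$, addition of slopes gives
$$S_\xi(I)=S_\xi(I')+2\pi\langle\xi,T(q_I)\xi\rangle, \tag{12}$$
where both sides may be infinite.

Call a unit vector $\xi$ *regular* if $E(\xi)<\infty$ and $S_\xi(b)$, $\bar S_\xi(b)$ are both finite for some $b$.

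**Lemma 7.** *For regular $\xi$, the functions $S$ and $\bar S$ are finite everywhere. For $t<t'$,*
$$S(t)-S(t')=\bar S(t)-\bar S(t')+2\pi(t'-t)E(\xi), \tag{13}$$
$$0\le S(t)-S(t')\le2\pi(t'-t)E(\xi). \tag{14}$$

*Proof.* By Lemma 6, $\Delta_b^{is}\xi$ has slope $\bar S(b)-S(b)$. We have
$$\Delta_t^{is}=e^{i(t-b)(1-e^{-2\pi s})P}\Delta_b^{is}.$$
So $\Delta_t^{is}\xi$ has slope $\bar S(b)-S(b)+2\pi(t-b)E(\xi)$.

By monotonicity, one of $S(t),\bar S(t)$ is finite. By Lemma 6 and addition of slopes, both are finite and this slope equals $\bar S(t)-S(t)$. This proves (13). Monotonicity of $S$ and $\bar S$ then gives (14). ∎

**Lemma 8.** *(a) The multiples of regular vectors contain a core for $P^{1/2}$.*

*(b) Let $M=\mathcal A(a,\infty)$ and $S_M(\varphi)<\infty$. There are regular vectors $\xi_n$ such that $S_N(\xi_n)\to S_N(\varphi)$ for every von Neumann subalgebra $N\subset M$. The same holds for $M=\mathcal A(-\infty,a)$.*

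*Proof.* (a) Let $\mathcal X$ be the span of the operators
$$y_F=\int F(g)\,U(g)yU(g)^*\,dg,$$
where $F$ is smooth and compactly supported on the $ax+b$ group, and $y\in\mathcal A(-\infty,t)$ for some $t$. The space $\mathcal X\Omega$ is dense, translation invariant, and consists of smooth vectors for this group. So it is a core for $P$, and hence for $P^{1/2}$.

Each $x\in\mathcal X$ lies in some $\mathcal A(-\infty,b)$. If $\|x\Omega\|=1$, the state of $x\Omega$ on $\mathcal A(b,\infty)$ is at most $\|x\|^2\omega$. So $S(b)<\infty$ by (11), and $\bar S(b)<\infty$ by (12).

(b) Reflection preserves regularity, so we treat only $M=\mathcal A(a,\infty)$. By Lemma 5(a), it suffices to approximate $\varphi$ in norm with convergence of $S_M$.

*Step 1: $\varphi\le C\omega$.* Then $\varphi$ is induced by $y\Omega$ with $y\in M'$ and $\|y\|^2\le C$. Take smooth probability densities $F_n$ with supports in $\{g:g(a)<a\}$ shrinking to the identity. Then $y_{F_n}\in M'$, $\|y_{F_n}\|^2\le C$ and $y_{F_n}\Omega\to y\Omega$. The normalized vectors are regular, and their states on $M$ are eventually at most $2C\omega$. By (11), the entropies converge.

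*Step 2: general $\varphi$.* Let $\mathcal D$ be the convex set of states dominated by a multiple of $\omega$. Let $\mathcal C$ be the norm closure of $\{(\psi,r):\psi\in\mathcal D,\ r\ge S_M(\psi)\}$. By Step 1 and lower semicontinuity, it suffices to show that $(\varphi,S_M(\varphi))\in\mathcal C$.

Suppose not. The Hahn–Banach theorem gives $h=h^*\in M$ and $\lambda\ge0$ with
$$\varphi(h)-\lambda S_M(\varphi)>\sup_{\psi\in\mathcal D}\big(\psi(h)-\lambda S_M(\psi)\big). \tag{15}$$
Since $S_M\ge0$, this persists if $\lambda$ is slightly increased. After rescaling we may therefore take $\lambda=1$.

We use Araki's perturbation theory; see [DJP, Theorem 5.1] and [OP, Ch. 12]. For $k=k^*\in M$, the vector $\Omega_k=e^{(\log\Delta+k)/2}\Omega$ lies in the natural cone. Its normalized state $\psi_k$ maximizes $\psi(k)-S_M(\psi)$ over normal states. If $k_n\to k$ strongly, then $\psi_{k_n}\to\psi_k$ in norm.

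If $k$ is entire analytic for the modular group, the Dyson series gives $\Omega_k=\Gamma\Omega$ with $\Gamma\in M$. Then $\Omega_k=J\Omega_k=J\Gamma J\Omega\in M'\Omega$, so $\psi_k\in\mathcal D$.

Choose entire analytic $h_n=h_n^*$ with $\|h_n\|\le\|h\|$ and $h_n\to h$ strongly. Then
$$\psi_{h_n}(h)-S_M(\psi_{h_n})\ge\varphi(h_n)-S_M(\varphi)+\psi_{h_n}(h-h_n)\longrightarrow\varphi(h)-S_M(\varphi).$$
This contradicts (15). ∎

## 4. Energy along the cocycle flow

Fix $b$. Identify $\mathcal H$ with $L^2(M)$ for $M=\mathcal A(b,\infty)$, and let $\xi_s$ be the corresponding cocycle flow. Ceyhan and Faulkner [CF] show that $E(\xi_s)$ is affine in $e^{2\pi s}$. We need only the following weaker statement.

**Lemma 9.** *If $E(\xi)<\infty$, then $E(\xi_s)<\infty$ for all $s$. The limits*
$$\alpha_0=\lim_{s\to-\infty}E(\xi_s),\qquad\alpha_1=\lim_{s\to+\infty}e^{-2\pi s}E(\xi_s)$$
*exist and satisfy $\alpha_0+\alpha_1\le E(\xi)$.*

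*Proof. Step 1: a bounded analytic function.* Let $\chi\in L^2(M)e$ have compact spectral support for $\log D$. For $0\le\operatorname{Re}z\le\frac12$ and $\operatorname{Im}w\ge0$, put
$$G_\chi(z,w)=\langle D^{-\bar z}\chi,\ e^{iwP}D^z\xi\rangle .$$
This function is bounded, continuous, and holomorphic in the interior. If $\operatorname{Re}z=0$, then $|G_\chi|\le\|\chi\|$.

The same bound holds when $z=\frac12+is$ and $w\le0$. Indeed, by (7), $D^z\xi=\sigma^{1/2}v_s$, where $v_s=\sigma^{is}v\bar\rho^{-is}$ is a contraction in $M$. So $D^z\xi$ is obtained by applying a contraction in $M'$ to $\Omega$. Translation by $w\le0$ maps $M'$ into itself and fixes $\Omega$. Therefore $e^{iwP}D^z\xi=\sigma^{1/2}y$ for a contraction $y\in M$. By (7) again,
$$|G_\chi(z,w)|=|\langle D^{is}\chi,\ y\bar\rho^{1/2}\rangle|\le\|\chi\| .$$

Now let $w=\varepsilon e^{i\theta}$ with $\varepsilon>0$ and $0<\theta<\pi$, and let $0\le\operatorname{Re}z_0<\theta/2\pi$. Put
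$$\phi=\frac{\pi-\theta}{1-2\operatorname{Re}z_0}\in(0,\pi),\qquad w(z)=-r\,e^{-i\phi(1-2z)},$$
with $r>0$ chosen so that $w(z_0)=w$. The function $w(z)$ maps the open strip into the upper half-plane and is negative on $\operatorname{Re}z=\frac12$. The three lines theorem for $G_\chi(z,w(z))$ gives $|G_\chi(z_0,w)|\le\|\chi\|$.

Let $\chi\to\xi$. By this bound, $G_\chi(\cdot,w)$ converges uniformly on $0\le\operatorname{Re}z<\theta/2\pi$. The limit $G$ satisfies
$$|G|\le1,\qquad G(is,w)=\langle\xi_s,e^{iwP}\xi_s\rangle .$$
The function $\overline{G(-\bar z,-\bar w)}$ has the same values on the imaginary axis. By Morera's theorem it continues $G(\cdot,w)$ holomorphically to the strip $\theta-\pi<2\pi\operatorname{Re}z<\theta$, still with $|G|\le1$.

*Step 2: the limit $\varepsilon\to0$.* Put $\zeta=e^{-2\pi iz}$ and
$$F_{\varepsilon,\theta}(\zeta)=\varepsilon^{-1}\big(1-G(z,\varepsilon e^{i\theta})\big).$$
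This function is holomorphic with nonnegative real part on the half-plane $\Pi_\theta=\{-\theta<\arg\zeta<\pi-\theta\}$. Also $|F_{\varepsilon,\theta}(1)|\le E(\xi)$. For fixed $\theta$, the family is therefore locally bounded on $\Pi_\theta$, by Carathéodory's inequality.

Define $\mathcal E(e^{2\pi s})=E(\xi_s)$. As $\varepsilon\downarrow0$,
$$F_{\varepsilon,\pi/2}(e^{2\pi s})=\langle\xi_s,\varepsilon^{-1}(1-e^{-\varepsilon P})\xi_s\rangle\uparrow E(\xi_s).$$
So $\mathcal E$ is finite. Consequently $F_{\varepsilon,\theta}\to-ie^{i\theta}\mathcal E$ on $(0,\infty)$ for every $\theta$.

By Vitali's theorem, $\mathcal E$ extends holomorphically to each $\Pi_\theta$, with $\operatorname{Im}(e^{i\theta}\mathcal E)\ge0$ there. These extensions agree on overlaps. Letting $\theta\to0$ gives $\operatorname{Im}\mathcal E\ge0$ on the upper half-plane.

Thus $\mathcal E$ is a Pick function, holomorphic on $\mathbb C\setminus(-\infty,0]$ and nonnegative on $(0,\infty)$. Such a function has the form [SSV, Theorem 6.2]
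$$\mathcal E(\zeta)=\alpha_0+\alpha_1\zeta+\int_{(0,\infty)}\frac{\zeta}{\zeta+t}\,dm(t),$$
with $\alpha_0,\alpha_1\ge0$ and $m$ a positive measure. The assertions follow, since $\mathcal E(1)=E(\xi)$. ∎

## 5. Erasing a half-line: proofs of Theorems 1 and 3

**Proposition 10.** *Let $\xi$ be regular. Then $S=S_\xi$ is convex. Suppose that $S$ is differentiable at $b$, and let $a<b$. Then there are normal states $\psi_n$ that agree with $\xi$ on $\mathcal A(-\infty,b)$, have $S_{\psi_n}(a)<\infty$, and satisfy*
$$\limsup_{n\to\infty}S_{\psi_n}(a)\le S(a)-S(b)+(b-a)S'(b). \tag{16}$$

*Proof.* First let $b$ be arbitrary, and take $\xi_s,\alpha_0,\alpha_1$ as in Section 4. By (8),
$$\bar S_{\xi_s}(t)=\bar S(t)\quad(t\le b),\qquad S_{\xi_s}(b+e^{-2\pi s}u)=S(b+u)\quad(u\ge0). \tag{17}$$
Together with Lemma 9, this shows that $\xi_s$ is regular. Put $\kappa=2\pi(E(\xi)-\alpha_0)$, so that $\kappa\ge2\pi\alpha_1$.

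By (17) and (14) applied to $\xi_s$, we have $S(b)-S(b+u)\le2\pi e^{-2\pi s}E(\xi_s)\,u$. Letting $s\to+\infty$ gives
$$S(b+u)\ge S(b)-\kappa u\qquad(u\ge0). \tag{18}$$

For $a<b$, subtract (13) for $\xi$ from (13) for $\xi_s$. The terms $\bar S$ cancel by (17), and we get
$$S_{\xi_s}(a)-S_{\xi_s}(b)=S(a)-S(b)-2\pi(b-a)\big(E(\xi)-E(\xi_s)\big).$$
Hence
$$0\le\lim_{s\to-\infty}\big(S_{\xi_s}(a)-S_{\xi_s}(b)\big)=S(a)-S(b)-\kappa(b-a). \tag{19}$$

By (18) and (19), $S$ has a supporting line of slope $-\kappa$ at $b$. Since $b$ was arbitrary, $S$ is convex. At a point of differentiability, $\kappa=-S'(b)$.

Now define
$$\psi_n=\frac1n\sum_{j=1}^n\langle\xi_{-j},\ \cdot\ \xi_{-j}\rangle .$$
By (8), $\psi_n$ agrees with $\xi$ on $\mathcal A(-\infty,b)$. On $\mathcal A(b,\infty)$ it is the ergodic average of Lemma 5(c), so $S_{\psi_n}(b)\to0$. By Lemma 5(b),
$$S_{\psi_n}(a)\le S_{\psi_n}(b)+\frac1n\sum_{j=1}^n\big(S_{\xi_{-j}}(a)-S_{\xi_{-j}}(b)\big)<\infty.$$
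With (19), this gives (16). ∎

**Proof of Theorem 1.** Let $\psi$ be any normal state with $S_\psi(a)<\infty$. By Lemma 8(b) and Proposition 10, $S_\psi$ is a pointwise limit of convex functions on $[a,\infty)$, hence convex. This is the QNEC.

The orientation reversing map $x\mapsto1/(x-a)$ takes $(a,\infty)$ to $(0,\infty)$, and $(a,a+1/u)$ to $(u,\infty)$. The QNEC for the transformed state therefore says that $u\mapsto S_\psi(a,a+1/u)$ is convex on $[0,\infty)$, with value $S_\psi(a)$ at $u=0$. For $a<m<b$, convexity at the points $0<\frac1{b-a}<\frac1{m-a}$ reads
$$\frac{(b-a)S_\psi(a,b)-(m-a)S_\psi(a,m)}{b-m}\le S_\psi(a). \tag{20}$$

Let $\xi$ be regular, and put $g(y)=(y-a)S_\xi(a,y)$. This function is nondecreasing, has $g(a+)=0$, and is Lipschitz by (20).

Let $b$ be a point where $g$ and $S=S_\xi$ are both differentiable. Apply (20) to the states $\psi_n$ of Proposition 10. The left side depends only on the restriction of $\psi_n$ to $\mathcal A(a,b)$, so it equals $(g(b)-g(m))/(b-m)$. Let $n\to\infty$ and then $m\uparrow b$. We obtain
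$$g'(b)\le S(a)-S(b)+(b-a)S'(b)\qquad\text{for almost every }b>a. \tag{21}$$

The function $S$ is Lipschitz by (14). Integrating (21) gives
$$(b-a)S(a,b)\le(b-a)\big(S(a)+S(b)\big)-2\int_a^bS(t)\,dt .$$
This is (3) for regular vectors.

For general $\varphi$, take the vectors $\xi_n$ of Lemma 8(b). Every term in (3) converges. For the integral, use the uniform bound $0\le S_{\xi_n}(t)\le\sup_nS_{\xi_n}(a)<\infty$. ∎

**Proof of Theorem 3.** We may assume $S(x_1,x_4)<\infty$. By Möbius covariance we may take $x_1=-\infty$ and $x_4$ finite. By Lemma 8(b) it is enough to treat regular vectors.

By (13), $S-\bar S$ is affine. So the right side of (21) is unchanged if $S$ is replaced by $\bar S$. Rearranging, for almost every $y>a$ we have
$$(y-a)\frac{d}{dy}\big[\bar S(y)-S(a,y)\big]\ge S(a,y)+\bar S(y)-\bar S(a)\ge0 .$$
The function in brackets is locally Lipschitz on $(a,\infty)$, hence nondecreasing. Take $a=x_2$ and compare $y=x_3$ with $y=x_4$. ∎

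## 6. Proof of Theorem 2

Suppose that $S$ is finite on an open half-line containing $[a,b]$. There $\mu=S''$ is a positive measure, and two integrations by parts turn (3) into
$$S(a,b)\le\int\beta_{(a,b)}\,d\mu . \tag{22}$$

**Sufficiency in (a).** The hypothesis forces every $I_j$ to be bounded. For a regular vector $\xi$, (14) gives $-2\pi E(\xi)\le S'\le0$, so $\mu(\mathbb R)\le2\pi E(\xi)$. By (22),
$$\sum_jp_jS_\xi(I_j)\le\int\sum_jp_j\beta_{I_j}\,d\mu\le2\pi E(\xi).$$
Lemma 8(a) and lower semicontinuity extend this to all unit vectors of finite energy.

Every normal state is a countable convex combination of vector states. The energy is affine under such combinations, and relative entropy is convex and lower semicontinuous. So the inequality holds for all normal states.

**Sufficiency in (b).** The vector fields $\beta_I\partial_x$ are Möbius covariant: $\beta_{gI}(gx)=g'(x)\beta_I(x)$. So we may take $I_0=(0,\infty)$. We may also assume $S(0)<\infty$.

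For an interval $I$, choose Möbius maps $g_n\to\mathrm{id}$ with $\overline{g_nI}\subset I$. Lower semicontinuity gives $S(I)\le\liminf_n S(g_nI)$. Moreover $\beta_{g_nI}\le\beta_I$, because $1/\beta_{(a,b)}=\frac1{x-a}+\frac1{b-x}$ on $(a,b)$. We may therefore assume that each $I_j$ has compact closure in $(0,\infty)$.

Since $S'\le0$, we have $\mu((t,\infty))\le-S'(t)$ for almost every $t>0$. By (22),
$$\sum_jp_jS(I_j)\le\int_{(0,\infty)}x\,d\mu=\int_0^\infty\mu((t,\infty))\,dt\le-\int_0^\infty S'(t)\,dt\le S(0).$$

**Necessity.** By smearing over the Möbius group, choose a nonscalar $h=h^*\in\mathcal A(-1,1)$ with $\|h\|<1$ such that $g\mapsto U(g)hU(g)^*$ is norm smooth. Then $\chi=e^{ih}\Omega$ is a smooth vector that is not a multiple of $\Omega$. So $E_0=E(\chi)>0$.

Fix $x_0\in\mathbb R$. Put $g_\varepsilon(x)=x_0+\varepsilon x$ and $\chi_\varepsilon=U(g_\varepsilon)\chi$. Then $E(\chi_\varepsilon)=E_0/\varepsilon$.

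If $x_0\in I$ and $\varepsilon$ is small, $\chi_\varepsilon$ induces the vacuum on $\mathcal A(I')$. So (12) gives
$$\varepsilon S_{\chi_\varepsilon}(I)=2\pi\langle\chi,T(q_I\circ g_\varepsilon)\chi\rangle\longrightarrow2\pi E_0\,\beta_I(x_0).$$
Insert $\chi_\varepsilon$ in the entropy inequality of (a) or (b), and discard the nonnegative terms with $x_0\notin I_j$. In (b), only $x_0\in I_0$ needs checking. Multiplying by $\varepsilon$ and letting $\varepsilon\to0$ gives the required pointwise inequality at $x_0$. ∎

## 7. Proof of Theorem 4

We optimize (3) over conformal frames. The idea of strengthening an entropy inequality in this way goes back to Wall [Wa].

Throughout, $\gamma$ is a compactly supported diffeomorphism of $\mathbb R$. We use two facts about the stress tensor.

* [FH] The unitary $V(\gamma)$ preserves the smooth vectors, and $V(\gamma)T(f)V(\gamma)^*=T(\gamma_*f)-\frac c{24\pi}\int f\operatorname{Sch}\gamma\,dx$.
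* [CW, §§4–5] Let $f\partial_x$ be a real, piecewise smooth, $C^1$ vector field on the circle. Then $T(f)$ is essentially self-adjoint on the smooth vectors. If $f$ is supported in $\bar I$, its closure is affiliated with $\mathcal A(I)$.

Formulas (1) and (2) hold in $\mathcal A$ as well as in its Virasoro subnet. Indeed, the vacuum preserving conditional expectation onto the Virasoro algebra of an interval also preserves the state of $V(\gamma)\Omega$.

For $\eta=\gamma^{-1}$ we have $2\pi\tau_{V(\gamma)\Omega}=-\frac c{12}\operatorname{Sch}\eta$ and $\operatorname{Sch}\eta=(\log\eta')''-\frac12(\eta''/\eta')^2$. So (1) is equivalent to
$$\delta_{V(\gamma)\Omega}(t)=-\frac c{12}\log\eta'(t).$$
Together with (2), this proves the last assertion of the theorem.

**Lemma 11.** *Let $\xi$ be a smooth unit vector and let $I$ be a bounded interval or a right half-line. With $V=V(\gamma)$,*
$$\delta_{V\xi}(\gamma I)=\delta_\xi(I)+\delta_{V\Omega}(\gamma I).$$

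*Proof.* All entropies here are finite, by (5). Let $\varphi$ and $\tilde\omega$ be the states of $\xi$ and $V^*\Omega$ on $\mathcal A(I)$. Then $S_{V\xi}(\gamma I)=S(\varphi\|\tilde\omega)$. The modular group of $\tilde\omega$ is implemented by $e^{-2\pi isT(f)}$, where $f=(q_{\gamma I}\circ\gamma)/\gamma'$.

As vector fields on the circle, $f$ and $q_I$ agree to first order at both endpoints of $I$. So $k=(f-q_I)1_I$ and $\tilde k=(f-q_I)1_{I'}$ are piecewise smooth and $C^1$.

By Trotter's formula,
$$w_s=e^{-2\pi isT(q_I+k)}\Delta_I^{-is}$$
belongs to $\mathcal A(I)$. Since $f=(q_I+k)+\tilde k$, Trotter's formula also shows that $e^{-2\pi isT(f)}$ and $e^{-2\pi isT(q_I+k)}$ induce the same automorphism of $\mathcal A(I)$.

Thus $w_s$ is a continuous unitary cocycle relating the modular groups of $\omega$ and $\tilde\omega$. Since $\mathcal A(I)$ is a factor, $(D\tilde\omega:D\omega)_s=e^{i\lambda s}w_s$ for a real constant $\lambda$ independent of $\xi$.

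The chain rule gives $(D\tilde\omega:D\varphi)_s\,\xi=e^{i\lambda s}w_s\xi_s$. Lemma 6 applies to any faithful normal reference state, so taking slopes yields
$$S_{V\xi}(\gamma I)=S_\xi(I)+2\pi\int k\,\tau_\xi\,dx-\lambda .$$

By the transformation law of $T$, the difference $\int\beta_{\gamma I}\tau_{V\xi}\,dx-\int_If\tau_\xi\,dx$ is independent of $\xi$. Since $f-k=q_I$ on $I$, the difference $\delta_{V\xi}(\gamma I)-\delta_\xi(I)$ is independent of $\xi$ too. Evaluate it at $\xi=\Omega$. ∎

The function $t\mapsto2\pi\int\beta_{(t,\infty)}\tau_\xi\,dx$ has second derivative $2\pi\tau_\xi$. Hence (3) is equivalent to
$$\delta_\xi(a,b)\ge\delta_\xi(a)+\delta_\xi(b)-\frac2{b-a}\int_a^b\delta_\xi(t)\,dt. \tag{23}$$

Let $\gamma$ fix $a$ and $b$. By Lemma 11, (1) and (2),
$$\delta_{V\xi}(\gamma(t))=\delta_\xi(t)+\frac c{12}\log\gamma'(t),\qquad\delta_{V\xi}(a,b)=\delta_\xi(a,b)+\frac c{12}\log\big(\gamma'(a)\gamma'(b)\big).$$
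Apply (23) to $V\xi$ and substitute $t=\gamma(x)$ in the integral. With $\eta'=e^{-12\delta_\xi/c}$ as in the theorem, we get
$$\delta_\xi(a,b)\ge-\frac c{12}\log\big(\eta'(a)\eta'(b)\big)-\frac c{6(b-a)}\int_a^b\gamma'\log\frac{\gamma'}{\eta'}\,dx .$$

On $[a,b]$, the derivative $\gamma'$ can be any smooth positive function of mean one. The vector $\xi$ is regular, so $\eta'$ is continuous by Lemma 7. We may therefore let $\gamma'$ tend uniformly on $[a,b]$ to $(b-a)\eta'/(\eta(b)-\eta(a))$. This gives
$$\delta_\xi(a,b)\ge\frac c{12}\log\frac{(\eta(b)-\eta(a))^2}{(b-a)^2\eta'(a)\eta'(b)},$$
which is (6). ∎
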